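\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Singular loci of Schubert ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be $GL(\infty)$, $SO(\infty)$ or $Sp(\infty)$, and let $\bB$ and $\bP$ be a Borel and a parabolic ind-subgroup with a common splitting Cartan subgroup. We prove that a point of an irreducible closed $\bB$-stable subset $\bX\subset\bG/\bP$ is smooth if and only if it is smooth in the intersection of $\bX$ with every standard finite-dimensional flag subvariety containing it. Fresse and Penkov obtained this for closures of Schubert cells under a hypothesis on the generalized flags, and left open whether the hypothesis can be removed.

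We also show that smooth points have neighborhoods isomorphic to affine spaces, describe the singular locus by means of subgroups of rank two, and give a sharp bound on the size of the flag subvarieties needed to detect a singular point. Without irreducibility the criterion is false.
\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a Schubert variety of a reductive group can be read off from the Weyl group. For a classical ind-group $\bG$, the flag varieties give way to the ind-varieties of generalized flags $\bG/\bP$ of \cite{DP}, and the closure of an orbit of a splitting Borel subgroup $\bB$ becomes a direct limit of ordinary Schubert varieties. Finite-dimensional criteria do not automatically apply to it, since a point which is singular in every term of a direct limit may be smooth in the limit. Fresse and Penkov \cite[Theorem 4]{FP} showed that singularities of Schubert varieties do persist, provided that the following holds:
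\begin{itemize}
\item[(H)] either the generalized flag defining $\bB$ is ordered by a subset of $\mathbb{Z}$, or the one defining $\bP$ is so ordered and its successive quotients, apart from a first and a last one, are finite dimensional.
\end{itemize}
Whether (H) is necessary is left open in \cite{FP}, and again in the survey \cite[after Theorem 5.9]{IP}. We know of no later progress on this question.

In this paper we remove (H). Moreover, our criterion (Theorem \ref{T1}) applies to every irreducible closed $\bB$-stable subset of $\bG/\bP$, whether or not it has a dense orbit. It includes bases of type D and fields of odd characteristic, both excluded in \cite{FP}. The proof in \cite{FP} rests on retractions between finite-dimensional pieces, and (H) serves to construct them. We use instead a bound on the nilpotent structure of the intersections of larger and larger Schubert varieties with a fixed flag variety.

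We then make the criterion explicit. The singular locus is determined by the intersections with orbits of subgroups of rank two (Theorem \ref{T2}). For the closure of a cell, a singular point is detected after adjoining at most two basis vectors, or two pairs of them in the presence of a form (Theorem \ref{T3}), and smoothness is decided in rank four (Corollary \ref{C1}). The last section contains examples. In one of them the singular locus of the closure of a cell has uncountably many irreducible components, none with a dense orbit. In another a reducible $\bB$-stable subset is smooth, although each of its points is singular in all large finite-dimensional pieces.

Direct limits of Schubert varieties without a dense orbit were first considered by Salmasian \cite{Sa}. Torus fixed points are used to compare finite-dimensional pieces already in \cite{FP}. Our Proposition \ref{P2} builds on two known principles: smoothness of an ind-variety implies formal smoothness (see \cite[\S2.1]{BV}), and formal smoothness passes to fixed points (see \cite{CY} for involutions). For a single finite-dimensional Schubert variety, the detection of singularities in rank two goes back to Peterson, Carrell and Kuttler \cite{CK}, and Dyer \cite{Dy}, and we claim no novelty in that case. The finite projection used in Section \ref{S44} is taken from \cite{CK}.

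\section{Preliminaries}

The base field $\KK$ is algebraically closed, of characteristic different from $2$. Varieties are reduced but may be reducible. Intersections and fixed point sets carry the reduced structure unless we say otherwise.

\subsection{Ind-varieties}

An ind-variety $\bX=\bigcup_n X_n$ is given by an \emph{exhaustion}, that is, a chain $X_1\subset X_2\subset\cdots$ of closed embeddings of varieties. A subset is closed if it meets each $X_n$ in a closed subset. Any chain of closed subvarieties cofinal with $\{X_n\}$ is again an exhaustion. We write $\mathbb{A}^\infty=\bigcup_n\mathbb{A}^n$.

For $x\in X_n$ let $\fm_n$ be the maximal ideal of $x$ in $X_n$, and consider the natural surjections
\[
\varphi_{n,k}:\Sym^k(\fm_n/\fm_n^2)\to\fm_n^k/\fm_n^{k+1}.
\]
Following Shafarevich (see \cite[Chapter 4]{Ku}, \cite[\S2.1]{FP}), we call $x$ a \emph{smooth} point of $\bX$ if $\varprojlim_n\varphi_{n,k}$ is bijective for every $k$. This does not depend on the exhaustion. In particular, a point which is smooth in almost all terms of some exhaustion is smooth in $\bX$. The set of non-smooth points is denoted by $\Sing(\bX)$.

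\subsection{Ind-groups}

Let $V$ be a vector space with a countably infinite basis $E$. We either consider $V$ with no further structure (type A), or with a nondegenerate symmetric or skew-symmetric form $\omega$. In the latter case $E$ carries an involution $i_E$ with at most one fixed point, such that $\omega(e,e')\neq0$ exactly when $e'=i_E(e)$. This gives types B, C and D.

The letters $I,J,K$ always denote nonempty finite subsets of $E$. In the presence of $\omega$ they are required to be $i_E$-stable and to contain the fixed point of $i_E$, if there is one. Let $G(I)$ be the general linear, special orthogonal or symplectic group of the span $\langle I\rangle$, acting trivially on $E\setminus I$. Let $H(I)$ be its diagonal torus, and put $\rk I=\dim H(I)$. Set
\[
\bG=\bigcup_I G(I),\qquad \bH=\bigcup_I H(I).
\]
We denote by $\Phi=\bigcup_I\Phi(I)$ the root system and by $U_\alpha$ the root subgroups.

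For $I\subset J$, let $S_{I,J}\subset H(J)$ be the subtorus fixing every vector of $I$. The description of the classical root systems shows that
\begin{equation}\label{levi}
\Phi(I)=\{\alpha\in\Phi(J):\alpha\text{ is trivial on }S_{I,J}\}.
\end{equation}
In particular $\Phi\cap\mathbb{Q}\Phi(I)=\Phi(I)$.

We fix a splitting Borel subgroup $\bB\supset\bH$ and a splitting parabolic subgroup $\bP\supset\bH$. This means that $B(I):=\bB\cap G(I)$ is a Borel subgroup and $P(I):=\bP\cap G(I)$ is a parabolic subgroup of $G(I)$ for all $I$. No other relation between $\bB$ and $\bP$ is assumed. The set of roots of $\bB$ is denoted by $\Phi^+$.

\subsection{Ind-varieties of generalized flags}

Let $\bY=\bG/\bP$, with base point $o$. It is exhausted by the flag varieties $Y_I=G(I)o\cong G(I)/P(I)$; see \cite{DP} for its description by generalized flags. For a closed subset $\bX\subset\bY$ we put
\[
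X_I=\bX\cap Y_I .
\]
A \emph{Schubert variety} of $Y_I$ is the closure of a $B(I)$-orbit. There are finitely many such orbits, and each contains a unique $H(I)$-fixed point, which is fixed by $\bH$. The \emph{Schubert cells} of $\bY$ are the orbits $\bB z$ with $z\in\bY^{\bH}$.

Replacing $\bP$ by the stabilizer of $z$, we may write any given cell as $\bB o$. If $o$ is the generalized flag $\mathcal{F}_\sigma$ of \cite{FP} and $\bX=\overline{\bB o}$, then $\bX$ and $X_I$ are the objects called $\bX_\sigma$ and $X_{\sigma,I}$ there. In type B, the use of $SO(\infty)$ instead of $O(\infty)$ changes neither $\bY$ nor its cells.

\section{Singular loci of Schubert ind-varieties}\label{S3}

This section contains the statements. All proofs are in Section \ref{S4}.

\subsection{The smoothness criterion}

\begin{lemma}\label{L1}
For a nonempty subset $\bX\subset\bY$, the following conditions are equivalent:
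\begin{itemize}
\item[\rm(i)] $\bX$ is closed, irreducible and $\bB$-stable;
\item[\rm(ii)] $\bX$ is closed, and for every $I$ there are $J\supset I$ and a Schubert variety $Z$ of $Y_J$ with $X_I\subset Z\subset X_J$;
\item[\rm(iii)] $\bX$ is the union of an increasing sequence of Schubert varieties $Z_n\subset Y_{I_n}$, where $I_1\subset I_2\subset\cdots$ and $\bigcup_n I_n=E$.
\end{itemize}
\end{lemma}

\begin{definition}
A subset satisfying these conditions is called a \emph{Schubert ind-variety}.
\end{definition}

In \cite{FP} this name is reserved for the special case $\overline{\bB o}=\bigcup_I\overline{B(I)o}$.

\begin{theorem}\label{T1}
Let $\bX\subset\bY$ be a Schubert ind-variety.

{\rm(a)} For $x\in\bX$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $x$ is a smooth point of $\bX$;
\item[\rm(ii)] $x$ is a smooth point of $X_I$ for every $I$ such that $x\in Y_I$;
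\item[\rm(iii)] $x$ has an open neighborhood in $\bX$ isomorphic to $\mathbb{A}^d$, where $0\leq d\leq\infty$.
\end{itemize}

{\rm(b)} We have $\Sing(X_I)\subset\Sing(X_J)$ whenever $I\subset J$, and
\[
\Sing(\bX)=\bigcup_I\Sing(X_I).
\]
This set is closed in $\bX$.
\end{theorem}

Thus either $\bX$ and all the $X_I$ are smooth, or $\bX$ and all sufficiently large $X_I$ are singular. For $\bX=\overline{\bB o}$, part (b) is the conclusion of \cite[Theorem 4]{FP}, now without (H).

\subsection{Description of the singular locus}

By a \emph{subgroup of rank two} we mean the group $L$ generated by the $U_\gamma$ with $\gamma\in\Phi\cap(\mathbb{Q}\alpha+\mathbb{Q}\beta)$, for two linearly independent roots $\alpha,\beta$. It has type $A_1\times A_1$, $A_2$ or $B_2$. For $z\in\bY^{\bH}$, the orbit $Lz$ is a flag variety of $L$, of dimension at most four. We call $z\in\bX^{\bH}$ \emph{critical} if it is a singular point of $\bX\cap Lz$ for some such $L$.

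\begin{theorem}\label{T2}
Let $\bX$ be a Schubert ind-variety.

{\rm(a)} We have $\displaystyle\Sing(\bX)=\bigcup_{z\ \mathrm{critical}}\overline{\bB z}$.

{\rm(b)} A point $z\in\bX^{\bH}$ is critical if and only if one of the following holds for some subgroup $L$ of rank two:
\begin{itemize}
\item[\rm(i)] $z$ lies on two irreducible components of $\bX\cap Lz$;
\item[\rm(ii)] $L$ has type $B_2$, the orbit $Lz$ maps equivariantly onto the three-dimensional quadric, $\bX\cap Lz$ is the preimage of its Schubert divisor (a quadratic cone), and $z$ lies over the vertex.
\end{itemize}
\end{theorem}

The variety $\bX\cap Lz$ is a union of $(\bB\cap L)$-orbits, so it is determined by its at most eight fixed points. Hence the conditions in (b) involve only the root system and the set $\bX^{\bH}$.

\subsection{Effective bounds}

\begin{theorem}\label{T3}
Let $\bX$ be a Schubert ind-variety, and let $C$ be an irreducible component of $X_I$ which contains a smooth point of $\bX$. Then a point $x\in C$ is singular in $\bX$ if and only if it is singular in $X_J$ for some $J\supset I$ with
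\[
\rk J\leq\rk I+2 .
\]
If $\bX=\overline{\bB o}$, this applies to $C=\overline{B(I)o}$ for every $I$.
\end{theorem}

The number $2$ cannot be lowered (Example \ref{E1}).

In type A, the subgroup $\bB$ corresponds to a total order $\prec_{\bB}$ on $E$. The subgroup $\bP$ is the stabilizer of the subspaces $\langle e:\sigma(e)\leq a\rangle$, $a\in A$, for a surjection $\sigma$ from $E$ to a totally ordered set $A$. Part (b) of the next statement was obtained in \cite[Corollary 2]{FP} for bijective $\sigma$ under (H).

\begin{corollary}\label{C1}
{\rm(a)} The ind-variety $\overline{\bB o}$ is smooth if and only if $\overline{B(I)o}$ is smooth for all $I$ with $\rk I\leq4$.

{\rm(b)} In type A, it is singular if and only if there are $e_1\prec_{\bB}e_2\prec_{\bB}e_3\prec_{\bB}e_4$ with
\[
\sigma(e_3)<\sigma(e_4)\leq\sigma(e_1)<\sigma(e_2)
\quad\text{or}\quad
\sigma(e_4)\leq\sigma(e_2)<\sigma(e_3)\leq\sigma(e_1).
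\]
\end{corollary}

\section{Proof of the results stated in Section \ref{S3}}\label{S4}

\subsection{Review of finite-dimensional flag varieties}\label{S41}

Let $G=G(J)$, $B=B(J)$, $T=H(J)$ and $Y=Y_J$. For $z\in Y^T$, let $\Phi_z$ be the set of roots $\alpha$ of $G$ such that $U_\alpha$ does not fix $z$. We fix once and for all a total order on $\Phi$ and isomorphisms $U_\alpha\cong\KK$. We use the following standard facts; general references are \cite{BL} and \cite[Part II]{Ja}.

\begin{itemize}
\item[(F1)] The map $\prod_{\alpha\in\Phi_z}U_\alpha\to Y$, $u\mapsto uz$, is a $T$-equivariant open embedding. Its image $\Omega_z$ is thus a $T$-module with origin $z$, weights $\alpha\in\Phi_z$, coordinates $t_\alpha$ and axes $U_\alpha z$. Some cocharacter of $T$ is positive on $\Phi_z$. Hence any two roots in $\Phi_z$ are linearly independent, and every closed $T$-stable subset meeting $\Omega_z$ contains $z$.

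\item[(F2)] The cell $Bz$ is the coordinate subspace of $\Omega_z$ with weights $\Phi_z\cap\Phi^+$. In particular $\overline{Bz}\cap\Omega_z=Bz$.

\item[(F3)] Let $S\subset T$ be a subtorus, and let $L$ be generated by the root subgroups which commute with $S$. Then $Lz$ is a flag variety of $L$, and $Lz\cap\Omega_z=\Omega_z^S$.

\item[(F4)] If a torus $S$ acts on a variety $X$ and $y\in X^S$ is smooth in $X$, then $y$ is smooth in $X^S$ and $T_y(X^S)=(T_yX)^S$; see \cite{Iv}.
\end{itemize}
For the last two facts, write $Y=G/P'$ with $P'\supset B$.
\begin{itemize}
\item[(F5)] For elements $u,w$ of the Weyl group, $uP'\in\overline{BwP'/P'}$ if and only if $uQ\in\overline{BwQ/Q}$ for all maximal parabolic subgroups $Q\supset P'$. This is Deodhar's criterion \cite[Theorem 2.6.1]{BB}.

\item[(F6)] A line bundle on $Y$ is determined up to isomorphism by its degrees on the curves $\overline{U_\alpha z}$, where $z\in Y^T$ and $\alpha\in\Phi_z$. Let $Q\supset P'$ be the maximal parabolic subgroup attached to a fundamental weight $\varpi$. The complement of the chart $\Omega_{uQ}$ in $G/Q$ is the zero set of a section $p_u$ of the ample line bundle attached to $\varpi$. The pullback of this bundle to $Y$ has degree $|\langle\varpi,w^{-1}\alpha^\vee\rangle|$ on $\overline{U_\alpha z}$, where $z=wP'$.
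\end{itemize}

When $J$ varies we write $\Omega_z(J)$. By (\ref{levi}) and (F3), for $I\subset J$ and $z\in Y_I^{\bH}$,
\begin{equation}\label{chart}
\Omega_z(I)=\Omega_z(J)\cap Y_I=\Omega_z(J)^{S_{I,J}}.
\end{equation}
This is the subspace given by $t_\alpha=0$ for $\alpha\notin\Phi(I)$. Consequently $\mathbf{\Omega}_z:=\bigcup_{J\supset I}\Omega_z(J)$ is open in $\bY$.

\begin{proof}[Proof of Lemma \ref{L1}]
(i)$\Rightarrow$(ii). Let $z_1,\dots,z_r$ be the $\bH$-fixed points of $X_I$. By irreducibility there is $y\in\bX$ lying in all the $\mathbf{\Omega}_{z_i}$. Choose $J\supset I$ with $y\in Y_J$. By (F1), $Z=\overline{B(J)y}$ contains every $z_i$, hence contains $X_I=\bigcup_iB(I)z_i$.

(ii)$\Rightarrow$(iii) follows by iteration.

(iii)$\Rightarrow$(i). The set $\bX$ is $\bB$-stable, and it is irreducible as an increasing union of irreducible sets. For large $n$ the sets $Z_n\cap Y_I$ are closed and $B(I)$-stable. Since $Y_I$ has only finitely many such subsets, their union is closed.
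\end{proof}

\subsection{A bound on scheme-theoretic intersections}

\begin{lemma}\label{L2}
Let $Z$ be a Schubert variety of $Y=Y_J$, and let $y\in Y\setminus Z$. There is a line bundle on $Y$, of degree $0$, $1$ or $2$ on every curve $\overline{U_\alpha z}$, with a section which vanishes on $Z$ but not at $y$.
\end{lemma}

\begin{proof}
Write $y=buP'$ with $b\in B$ and $u$ in the Weyl group. By (F5) there is a maximal parabolic subgroup $Q\supset P'$ such that the image $Z'$ of $Z$ in $G/Q$ does not contain $uQ$. By (F1), applied to $G/Q$, the set $Z'$ does not meet $\Omega_{uQ}$. So the section $p_u$ of (F6) vanishes on $Z'$ but not at $uQ$. Since $bZ'=Z'$, translating $p_u$ by $b$ and pulling back to $Y$ gives a section which vanishes on $Z$ but not at $y$.

By (F6), the degrees of the line bundle are absolute values of coefficients of a simple coroot in coroots. In a classical root system they are at most $2$.
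\end{proof}

\begin{proposition}\label{P1}
Let $\bX$ be a Schubert ind-variety and fix $I$. For $J\supset I$, let $F_J$ be the scheme-theoretic intersection of $X_J$ and $Y_I$ in $Y_J$. There is a closed subscheme $F\subset Y_I$, with underlying set $X_I$, which contains every $F_J$.
\end{proposition}

\begin{proof}
By (F6), only finitely many line bundles $\mathcal{L}_1,\dots,\mathcal{L}_r$ on $Y_I$ have degree $0$, $1$ or $2$ on all curves $\overline{U_\alpha z}\subset Y_I$. Let $\Gamma_{J,j}\subset H^0(Y_I,\mathcal{L}_j)$ be the space of sections vanishing on the scheme $F_J$. The schemes $F_J$ increase with $J$, so these finite-dimensional spaces decrease. Hence there is $J_0$ such that $\Gamma_{J,j}=\Gamma_{J_0,j}$ for all $J\supset J_0$ and all $j$. Let $F$ be the common zero scheme of the sections in $\Gamma_{J_0,1},\dots,\Gamma_{J_0,r}$. It contains every $F_J$, and in particular $F_I=X_I$.

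Let $y\in Y_I\setminus X_I$. By Lemma \ref{L1}, there are $K\supset J_0$ and a Schubert variety $Z$ of $Y_K$ with $X_{J_0}\subset Z\subset\bX$. Apply Lemma \ref{L2} to $Z$ and $y$, and restrict the resulting section to $Y_I$. We get a section of some $\mathcal{L}_j$ which vanishes on the scheme $F_{J_0}$ but not at $y$. Thus $y\notin F$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proposition}\label{P2}
Let $\bX$ be a Schubert ind-variety and let $z\in X_I^{\bH}$. If $z$ is smooth in $\bX$, then it is smooth in $X_I$.
\end{proposition}

\begin{proof}
Choose $I=I_1\subset I_2\subset\cdots$ with union $E$. Let $R_n$ be the coordinate ring of $\bX\cap\Omega_z(I_n)$, let $\fm_n\subset R_n$ be the ideal of $z$, and put $M_n=\fm_n/\fm_n^2$. Since $\bX$ is $\bH$-stable, the rule $\deg t_\alpha=\alpha$ grades $R_n$ by $\mathbb{Z}\Phi$. We refer to this degree as the \emph{weight}. The restriction maps $R_{n+1}\to R_n$ are surjective and preserve weights.

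Since $\fm_{n+1}^2\to\fm_n^2$ is surjective, so is $\fm_{n+1}\to M_{n+1}\times_{M_n}\fm_n$. By induction on $n$, we can therefore choose weight-preserving linear sections $M_n\to\fm_n$ which commute with restriction. For a fixed $k\geq1$ they induce compatible surjective algebra homomorphisms
\[
\psi_n:D_n:=\Sym(M_n)/\Sym^{>k}(M_n)\longrightarrow R_n/\fm_n^{k+1}.
\]
Let $N_n=\ker\psi_n$.

\smallskip\noindent
\emph{Claim 1.} For every $n$, the map $N_m\to N_n$ is zero for all large $m$.

Put $K_{n,j}=\ker\varphi_{n,j}$. Smoothness gives $\varprojlim_nK_{n,j}=0$. As the spaces $K_{n,j}$ are finite dimensional, the images of $K_{m,j}\to K_{n,j}$ stabilize when $m\to\infty$. The stable images form an inverse system with surjective maps and zero limit, so they vanish. Hence we can choose
\[
n=n_{k+1}\leq n_k\leq\dots\leq n_0
\]
such that $K_{n_j,j}\to K_{n_{j+1},j}$ is zero for $0\leq j\leq k$. If $f\in N_{n_j}$ has no terms of polynomial degree less than $j$, then its term of degree $j$ lies in $K_{n_j,j}$. So the image of $f$ in $N_{n_{j+1}}$ has no terms of degree less than $j+1$. It follows that $N_{n_0}\to N_n$ is zero, which proves Claim 1.

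\smallskip
For a $\mathbb{Z}\Phi$-graded algebra $R$, let $\overline{R}$ be its quotient by the ideal generated by the homogeneous elements whose weight is not in $\mathbb{Q}\Phi(I)$. For $R=R_n$ this ideal is generated by the $t_\alpha$ with $\alpha\notin\Phi(I)$, because $\Phi\cap\mathbb{Q}\Phi(I)=\Phi(I)$. By (\ref{chart}), $\overline{R}_n$ is therefore the coordinate ring of the scheme $F_{I_n}\cap\Omega_z(I)$, with $F_{I_n}$ as in Proposition \ref{P1}.

Let $\overline{\fm}_n\subset\overline{R}_n$ be the ideal of $z$. The space $\overline{M}_n=\overline{\fm}_n/\overline{\fm}_n^2$ is the part of $M_n$ with weights in $\mathbb{Q}\Phi(I)$. Its dimension is nondecreasing in $n$ and at most $\dim Y_I$, so it has a constant value $d$ for large $n$. Note that $d$ does not depend on $k$.

\smallskip\noindent
\emph{Claim 2.} We have $\dim\overline{R}_m/\overline{\fm}_m^{k+1}=\binom{d+k}{d}$ for all large $m$.

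The map $\psi_n$ induces a surjection
\[
\overline{D}_n=\Sym(\overline{M}_n)/\Sym^{>k}(\overline{M}_n)\longrightarrow\overline{R}_n/\overline{\fm}_n^{k+1}.
\]
Its kernel $\overline{N}_n$ is the image of $N_n$. Indeed, $\psi_n$ is surjective in each weight, so it maps the ideal that we factor out of its source onto the one that we factor out of its target. Fix $n$ with $\dim\overline{M}_n=d$. For $m\geq n$ the map $\overline{D}_m\to\overline{D}_n$ is bijective. By Claim 1 it kills $\overline{N}_m$ when $m$ is large. Hence $\overline{N}_m=0$, which proves Claim 2.

\smallskip
The scheme $F$ of Proposition \ref{P1} contains every $F_{I_m}$. Claim 2 thus gives
\[
\dim_{\KK}\mathcal{O}_{F,z}/\fm_{F,z}^{k+1}\geq\binom{d+k}{d}\qquad\text{for all }k\geq1.
\]
The degree of the Hilbert--Samuel polynomial of a noetherian local ring is its dimension, so $\dim_zF\geq d$. Since $F$ has underlying set $X_I$, we obtain
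\[
\dim_zX_I=\dim_zF\geq d\geq\dim\overline{M}_1=\dim T_zX_I .
\]
Therefore $z$ is smooth in $X_I$.
\end{proof}

\subsection*{Conclusion of the proof}
Every point of $X_I$ is a $B(I)$-translate of some $z\in X_I^{\bH}$, and $B(I)$ acts by automorphisms on $\bX$ and on all $X_J$ with $J\supset I$. So Proposition \ref{P2} gives (i)$\Rightarrow$(ii) in Theorem \ref{T1}(a). The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(i) follow from the definition of smoothness. This proves the formula for $\Sing(\bX)$.

By (\ref{chart}), $X_I$ coincides near $z$ with the fixed point set of $S_{I,J}$ in $X_J$. Hence $\Sing(X_I)\subset\Sing(X_J)$ by (F4). The set $\Sing(\bX)\cap Y_I$ is the union of the closed $B(I)$-stable sets $\Sing(X_J)\cap Y_I$, $J\supset I$. There are finitely many of these, so $\Sing(\bX)$ is closed. The remaining implication (ii)$\Rightarrow$(iii) is proved after Lemma \ref{L3}.

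\subsection{Projection onto coordinate axes}\label{S44}

We use the notation of Section \ref{S41}. Let $X\subset Y$ be closed and $T$-stable, and let $z\in X^T$. Put
\[
\Psi=\{\alpha\in\Phi_z:U_\alpha z\subset X\}.
\]
Let $\Lambda\subset\Omega_z$ be the coordinate subspace with weights $\Psi$, and let $\pi:X\cap\Omega_z\to\Lambda$ be the restriction of the coordinate projection. For a subtorus $S\subset T$, the map attached in this way to $X^S$ is the restriction $X^S\cap\Omega_z\to\Lambda^S$ of $\pi$. The next lemma is standard (compare \cite{CK}); we prove it because $X$ may be reducible.

\begin{lemma}\label{L3}
{\rm(a)} The morphism $\pi$ is finite. In particular $|\Psi|\geq\dim_zX$.

{\rm(b)} The point $z$ is smooth in $X$ if and only if $\pi$ is an isomorphism.
\end{lemma}

\begin{proof}
(a) Suppose that $\pi^{-1}(z)$ contains a point $v\neq z$. By (F1), the roots $\beta$ with $t_\beta(v)\neq0$ are pairwise nonproportional and span a pointed cone. Let $\alpha$ be one of them which spans an extremal ray, and choose a cocharacter $\mu$ which is zero on $\alpha$ and positive on the others. Then $\lim_{t\to0}\mu(t)v$ is a point of $U_\alpha z\setminus\{z\}$. As $\pi^{-1}(z)$ is closed and $T$-stable, it contains $U_\alpha z$. But then $\alpha\in\Psi$, so $\pi$ is injective on $U_\alpha z$, a contradiction.

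Hence $\pi^{-1}(z)=\{z\}$. The cocharacter in (F1) gives $\KK[X\cap\Omega_z]$ a positive grading, and the graded Nakayama lemma shows that $\pi$ is finite.

(b) Assume that $z$ is smooth. The space $T_zX$ is a coordinate subspace of $\Omega_z$ containing $\Lambda$. Let $\alpha$ be one of its weights, and let $S$ be the torus $(\ker\alpha)^\circ$. By (F4), $X^S\cap\Omega_z$ has positive dimension. It lies in $\Omega_z^S=U_\alpha z$, so $\alpha\in\Psi$. Thus $T_zX=\Lambda$. By the graded Nakayama lemma, $\pi$ is a closed embedding, and it is onto because $\dim_zX=\dim\Lambda$. The converse is clear.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)} in Theorem \ref{T1}]
After translating by an element of $\bB$, we may assume that $x=z$ is $\bH$-fixed and smooth in $X_J$ for all large $J$. Lemma \ref{L3}(b) gives isomorphisms $\bX\cap\Omega_z(J)\to\Lambda_J$. The condition $U_\alpha z\subset\bX$ does not depend on $J$, so these isomorphisms are compatible. They identify the open subset $\bX\cap\mathbf{\Omega}_z$ with the affine space $\bigcup_J\Lambda_J$.
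\end{proof}

Theorems \ref{T2} and \ref{T3} both rest on the following lemma.

\begin{lemma}\label{L4}
Let $S\subset T$ be a subtorus, and let $y\in X^S\cap\Omega_z$ be a smooth point of $X$. Assume that $X^S$ is smooth at $z$. Assume also that every $\alpha\in\Phi_z$ is trivial on a subtorus $S_\alpha\subset S$ such that $X^{S_\alpha}$ is smooth at $z$. Then $\pi^{-1}(\pi(y))=\{y\}$, and $\pi$ maps the irreducible component of $X\cap\Omega_z$ through $y$ isomorphically onto $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{L3}(b), $\pi$ restricts to isomorphisms $X^S\cap\Omega_z\to\Lambda^S$ and $X^{S_\alpha}\cap\Omega_z\to\Lambda^{S_\alpha}$. The fiber $\pi^{-1}(\pi(y))$ is finite and $S$-stable. As $S$ is connected, the fiber lies in $X^S$, so it equals $\{y\}$.

The differential $d\pi_y:T_yX\to\Lambda$ is a map between $S$-submodules of $\Omega_z$. Any $S$-weight $\chi$ of either module is the restriction of some $\alpha\in\Phi_z$, hence is trivial on $S_\alpha$. By (F4), $(T_yX)^{S_\alpha}=T_y(X^{S_\alpha})$, and $d\pi_y$ maps this space bijectively onto $\Lambda^{S_\alpha}$. So $d\pi_y$ is bijective in each weight $\chi$, and therefore bijective.

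Let $C$ be the component through $y$. Then $\dim C=\dim\Lambda$, so the finite morphism $C\to\Lambda$ is surjective. Its scheme-theoretic fiber over $\pi(y)$ is one reduced point, so it is birational by Nakayama's lemma. Since $\Lambda$ is normal, it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proposition}\label{P3}
Let $X\subset Y=Y_J$ be closed and $B$-stable, and let $\overline{Bz}$, with $z\in X^T$, be an irreducible component of $\Sing(X)$. Then $z$ is singular in $X\cap Lz$ for some subgroup $L\subset G$ of rank two.
\end{proposition}

\begin{proof}
Suppose not. By (F1), a component of $\Sing(X)$ which meets $\Omega_z$ contains $z$, hence equals $\overline{Bz}$. So $\Sing(X)\cap\Omega_z=Bz$ by (F2).

Let $C$ be an irreducible component of $X$ through $z$. If $C=\overline{Bz}$, no other component contains $z$, and $z$ would be smooth. Hence $\dim C>\dim Bz=|\Phi_z\cap\Phi^+|$. Lemma \ref{L3}(a), applied to $C$, yields $\gamma\in\Phi_z\setminus\Phi^+$ with $U_\gamma z\subset C$. Choose $y\in U_\gamma z\setminus\{z\}$. Then $y\notin Bz$, so $y$ is smooth in $X$.

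Put $S=S_\gamma=(\ker\gamma)^\circ$, and $S_\alpha=(\ker\alpha\cap\ker\gamma)^\circ$ for $\alpha\in\Phi_z\setminus\{\gamma\}$. The variety $X^S\cap\Omega_z=U_\gamma z$ is smooth, and the other $X^{S_\alpha}$ are smooth at $z$ by (F3) and our supposition. By Lemma \ref{L4}, $\pi$ maps $C\cap\Omega_z$ isomorphically onto $\Lambda$, and $\pi^{-1}(\pi(y))=\{y\}$.

The same argument shows that $\pi(C'\cap\Omega_z)=\Lambda$ for any component $C'$ of $X$ through $z$. Hence $y\in C'$, and $C'=C$ because $y$ is smooth. Thus $X$ is smooth at $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) The inclusion $\subset$ follows from Theorem \ref{T1}(b) and Proposition \ref{P3}. Conversely, a critical point $z$ is singular in $X_J$ for large $J$, by (F3) and (F4). By Theorem \ref{T1} it lies in $\Sing(\bX)$, which is closed and $\bB$-stable.

(b) The set $\bX\cap Lz$ is a union of Schubert varieties of $Lz$. Suppose that it is reducible. Since the Weyl group of $L$ is dihedral, $Lz$ is then the full flag variety, and there are exactly two components. They have the same dimension, and their intersection is the union of all cells of smaller dimension. This intersection is therefore the singular locus, which gives (i).

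Now consider a single Schubert variety. Taking its preimage, we may work in the full flag variety of $L$. Schubert varieties of dimension at most two are points, lines or $\mathbb{P}^1$-bundles over $\mathbb{P}^1$. The only other proper ones are the two divisors in type $B_2$. They are the preimages of a plane in $\mathbb{P}^3$ and of the cone in the quadric. This gives (ii).
\end{proof}

\begin{remark}\label{R1}
The same arguments describe the singular locus of any closed $B(J)$-stable subset of $Y_J$ in terms of roots and the Bruhat order. In particular they recover the known fact that the smoothness of a Schubert variety of $Y_J$ does not depend on $\KK$.
\end{remark}

\subsection{Proof of Theorem \ref{T3} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T3}]
One implication is contained in Theorem \ref{T1}. For the other, assume that $x\in C$ is smooth in $X_J$ for all $J\supset I$ with $\rk J\leq\rk I+2$. Since $C$ is $B(I)$-stable, we may assume that $x=z$ is $\bH$-fixed. As $C$ is irreducible and $\Sing(\bX)$ is closed, there is $y\in C\cap\Omega_z(I)$ which is smooth in $\bX$. By Theorem \ref{T1}, $y$ is smooth in $X_K$ for every $K\supset I$. Let $C_K$ be the irreducible component of $X_K$ through $y$. It contains $z$ by (F1).

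Every root $\alpha\in\Phi(K)$ involves at most two coordinates of $H(K)$. So it lies in $\Phi(J)$ for some $J$ with $I\subset J\subset K$ and $\rk J\leq\rk I+2$. Put $S_\alpha=S_{J,K}$ and $S=S_{I,K}$. By (\ref{chart}), the fixed point sets of these tori in $X_K$ coincide near $z$ with $X_J$ and $X_I$. Lemma \ref{L4} applies and shows that $C_K$ is smooth at $z$.

The varieties $C_K$ increase with $K$. By Lemma \ref{L1}(ii), $X_K$ lies in an irreducible subset of some $X_{K'}$. This subset contains $y$, so $X_K\subset C_{K'}$. Thus the $C_K$ yield an exhaustion of $\bX$ by varieties smooth at $z$, and $z$ is smooth in $\bX$.

Finally, let $\bX=\overline{\bB o}=\bigcup_J\overline{B(J)o}$. By (F2) and (\ref{chart}), $X_I\cap\Omega_o(I)=B(I)o$ for all $I$. Hence $\overline{B(I)o}$ is an irreducible component of $X_I$, and $o$ is smooth in $\bX$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
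Put $\bX=\overline{\bB o}$ and $Z_J=\overline{B(J)o}$. The $Z_J$ exhaust $\bX$, and $Z_J$ is a component of $X_J$. By Theorem \ref{T1}, $\bX$ is smooth if and only if all $Z_J$ are smooth. By Remark \ref{R1} we may assume that $\KK=\mathbb{C}$.

Let $B'\supset H(J)$ be the Borel subgroup of $P(J)$ whose roots in the Levi factor are the negative ones. The preimage of $Z_J$ under the smooth map $G(J)/B'\to Y_J$ is $\overline{B(J)B'/B'}$. This is the Schubert variety of the Weyl group element $w$ whose inversion set $\Phi^+(J)\cap w(-\Phi^+(J))$ equals $N\cap\Phi(J)$, where $\Phi^+(J)=\Phi^+\cap\Phi(J)$ and
\[
N=\{\alpha\in\Phi^+:U_{-\alpha}\subset\bP\}.
\]

(a) We use the theorem of Billey and Postnikov \cite[Theorem 2.2]{BP}. It concerns the subsystems $\Delta$ of type $B_2$, $G_2$, $A_3$, $B_3$, $C_3$ or $D_4$ which are cut out by linear subspaces. It states that the Schubert variety of $w$ is smooth if and only if, for each such $\Delta$, the element of the Weyl group of $\Delta$ with inversion set $N\cap\Delta$ has a smooth Schubert variety. In a classical root system, each such $\Delta$ involves at most four coordinates, so it lies in some $\Phi(I)$ with $\rk I\leq4$. Applying the theorem to these $Z_I$ and then to $Z_J$ proves (a).

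(b) Here $N$ corresponds to the pairs $e\prec_{\bB}e'$ with $\sigma(e)\geq\sigma(e')$. So $w^{-1}$ has the pattern of $\sigma|_J$, with ties counted as inversions. By Lakshmibai and Sandhya \cite{LSa}, the Schubert variety of $w$ is singular exactly when $w$, or equivalently $w^{-1}$, contains $3412$ or $4231$. These patterns are the two displayed conditions.
\end{proof}

\section{Examples}

In this section $\bG=GL(\infty)$, the basis $E$ is identified with a subset of $\mathbb{Q}$, and $\bB$ is upper triangular for the usual order. Permutations have finite support, and $\leq$ is the Bruhat order.

\begin{example}[The bound in Theorem \ref{T3} is sharp]\label{E1}
Let $E=\{1,2,\dots\}$, $w=(1\ 4)$ and $\bP=w\bB w^{-1}$. Then $\bX=\overline{\bB o}$ is the Schubert variety of $4231$, which is singular at the $\bB$-fixed point $wo$. For $I=\{1,4\}$, this point lies in $\overline{B(I)o}=Y_I\cong\mathbb{P}^1$. If $J=I\cup\{j\}$, then $X_J=Y_J$ for $j=2,3$, and $X_J=Y_I$ for $j\geq5$. All of these varieties are smooth.
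\end{example}

\begin{example}[A singular locus with uncountably many components]\label{E2}
Let $E=\mathbb{Q}$ and $\bP=\bB$, so that (H) fails. We write $u$ for the point $uo$. Let $t=(0\ 1)$ and $\bX=\overline{\bB t}$. For irrational $\xi$ put
\[
r_u(\xi)=|\{q\in\mathbb{Q}:q<\xi<u(q)\}|.
\]
This is a step function with finitely many jumps, all at rational numbers. By the tableau criterion, $u\leq v$ implies $r_u\leq r_v$, and the converse holds if $v$ is a product of transpositions $(a\ b)$ with disjoint intervals $[a,b]$. We claim that
\begin{equation}\label{ex}
u\leq t\text{ is singular in }\bX\iff r_u\text{ vanishes somewhere in }(0,1).
\end{equation}

If $r_u$ vanishes somewhere in $(0,1)$, then $u\leq v:=(0\ b)(c\ 1)$ for some rational numbers $0<b<c<1$. Let $L=SL_2\times SL_2$ act on the pairs $\{0,c\}$ and $\{b,1\}$. The fixed points of $Lv\cong\mathbb{P}^1\times\mathbb{P}^1$ have the patterns $2143$, $2341$, $4123$, $4321$ on $\{0,b,c,1\}$, and only the last one is outside $\bX$. So $\bX\cap Lv$ consists of two lines crossing at $v$, and $u$ is singular by Theorem \ref{T2}.

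Conversely, assume that $r_u=1$ on $(0,1)$. The varieties $Z_J=\overline{B(J)t}$, where $J\subset[0,1]$ contains $0$, $1$ and the support of $u$, exhaust $\bX$. Let $n=|J|$. A reduced word for $u$ in the symmetric group of $J$ contains all simple reflections. So $u\geq v$ for a Coxeter element $v$, which is an $n$-cycle of length $n-1$. By \cite{LSe}, $\dim T_vZ_J$ is the number of transpositions $s$ with $vs\leq t$. Exactly $n-1$ of them satisfy $vs<v$. If $v<vs\leq t$, then $vs$ has two cycles and $r_{vs}=1$ on $(0,1)$. This forces one cycle to be a fixed point in $J\setminus\{0,1\}$, and that point determines $s$. Hence $\dim T_vZ_J\leq2n-3=\dim Z_J$. So $v$, and with it $u$, is smooth in $Z_J$. This proves (\ref{ex}).

Consequently $\Sing(\bX)$ is the union, over the irrational $\xi\in(0,1)$, of the pairwise distinct Schubert ind-varieties
\[
\bZ_\xi=\bigcup_{u\leq t,\ r_u(\xi)=0}\bB u=\bigcup_{0<b<\xi<c<1}\overline{\bB\,(0\ b)(c\ 1)} .
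\]
None of them has a dense orbit, since $r_u(\xi)=0$ implies that $r_u$ vanishes near $\xi$.

Each $\bZ_\xi$ is an irreducible component of $\Sing(\bX)$. Indeed, suppose that an irreducible subset $\bZ\subset\Sing(\bX)$ strictly contains it. Then $\bZ$ meets a cell $\bB u$ with $r_u=1$ on some interval $(b,c)\ni\xi$, where $0<b<c<1$ are rational. The union of the cells above a given permutation is open. By irreducibility, $\bZ$ meets a cell $\bB v$ with $v\geq u$ and $v\geq(0\ b)(c\ 1)$. Then $r_v=1$ on $(0,1)$, contrary to (\ref{ex}).
\end{example}

\begin{example}[Irreducibility cannot be dropped in Theorem \ref{T1}]\label{E3}
Let $E=\mathbb{Q}$ and let $\bP$ be the lower triangular Borel subgroup. The cell $\bB o=\mathbf{\Omega}_o$ is open, so $\bX=\bY\setminus\bB o$ is closed and $\bB$-stable. The variety $X_J$ is the union of the Schubert divisors
\[
D_K=\{go:g\in G(J),\ \langle K\rangle\cap g\langle J\setminus K\rangle\neq0\},
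\]
where $K$ runs over the nonempty proper initial segments of $J$.

Every point of $\bX$ is a $\bB$-translate of a point $z=uo$ with $u\neq\mathrm{id}$. Choose $q$ with $u(q)<q$. For large $J$, the point $z$ lies on every $D_K$ such that $u(q)\in K$ and $q\notin K$. The number of these divisors tends to infinity with $J$, and hence so does the order at $z$ of the local equation of $X_J$ in $Y_J$. In particular, $z$ is singular in $X_J$ for all large $J$.

On the other hand, fix $k$. Once this order exceeds $k$, the local rings of $X_J$ and $Y_J$ at $z$ agree modulo the $(k+1)$-st powers of their maximal ideals. So $\varphi_{n,k}$ is bijective for large $n$, and $z$ is smooth in $\bX$. Thus
\[
\Sing(\bX)=\emptyset,\qquad\text{whereas}\qquad\bigcup_I\Sing(X_I)=\bX .
\]
\end{example}

\end{document}
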